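\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}

\title{Abelian locally $\C$-Nash groups as universal coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Baro, de Vicente and Otero: the simply connected abelian locally $\C$-Nash groups are exactly the universal coverings of the irreducible abelian complex algebraic groups. We pass from the algebraic addition theorem of a chart to a rational one by differentiating a minimal polynomial, and we obtain the algebraic group directly as a quotient of $\C^n$. The proof does not use the extension theorem of those authors, Weil's group chunk theorem, or model theory.
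\end{abstract}

\maketitle

\section{Introduction}

Locally Nash manifolds go back to M.\,Shiota \cite{Shiota}, and locally Nash groups to J.J.\,Madden and C.M.\,Stanton \cite{MS}. By means of the group configuration theorem, E.\,Hrushovski and A.\,Pillay \cite{HP,HP2} showed that a Nash group is locally Nash isomorphic to a real algebraic group. The related henselian groups had been studied with schemes by D.\,Perrin \cite{Perrin}. E.\,Baro, J.\,de Vicente and M.\,Otero \cite{BDO} developed the complex theory. They proved that each simply connected abelian locally $\C$-Nash group is the universal covering of an irreducible abelian algebraic group, so that the two resulting categories are the same \cite[Thm.\,5.10, Cor.\,5.11]{BDO}.

Their proof quotes two substantial results. The first is the extension theorem of \cite{BDOAAT}, which provides a rational addition theorem. It rests on a compactness argument, an iterated adjunction of translates, and Bochner's theorem on separately rational functions. The second is Weil's theorem \cite{Weil}, which builds an algebraic group from a birational group law. A local isomorphism with that group must then be constructed and lifted.

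Here we prove the same statements (Theorem\,\ref{main} and Corollary\,\ref{categories}) without either result. Let $\phi$ be a chart at the identity of a locally $\C$-Nash group structure on $\C^n$, and let $K$ be the field generated by $\phi(\pm u)$ and their first derivatives. We consider the field $F$ of all germs $h$ such that $h(u+v)$ is a rational expression in elements of $K$ evaluated at $u$ and at $v$. One differentiation shows that $\phi$ is algebraic over $F$, and linear algebra shows that $F$ has a rational addition theorem (Proposition\,\ref{rational}). The elements of $F$ therefore extend to $\C^n$. The algebraic group is the quotient of $\C^n$ by their common periods, so the group law and the covering map are there from the start, and only Zariski charts have to be supplied.

Several ingredients are classical. The idea of looking for an equation for $\phi(u+v)$ whose coefficients depend only on $u+v$ is due to H.A.\,Schwarz (see \cite[Art.\,389]{Hancock}) and is the basis of \cite{BDOAAT}. Our argument is an infinitesimal version of it. Adjoining derivatives, applying $\partial_u-\partial_v$, and detecting periods by Taylor series go back to Weierstrass (see \cite{Koebe}). For globally meromorphic maps in several variables, such arguments appear in P.\,Painlev\'e \cite{Painleve}, M.B.\,Villarino \cite{Villarino} and Y.\,Abe \cite{Abe}. Fields of power series with a rational addition theorem were studied by I.\,Barsotti \cite{Barsotti}, and K.\,Nishioka \cite{Nishioka} treats a parallel passage from algebraic to rational dependence for differential equations. The use of translates of one variety as charts comes from \cite{Weil}. No result of these works is needed below.

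\smallskip

\emph{Throughout, all fields contain $\C$, and topological terms refer to the Euclidean topology unless they are preceded by ``Zariski''.}

\section{Locally $\C$-Nash groups and algebraic groups}

Let $\delta$ be a derivation of a field, and let $h$ be an element with monic minimal polynomial $P$ over some subfield. Differentiating $P(h)=0$ gives
\begin{equation}\label{der}
P'(h)\,\delta h+P^{\delta}(h)=0,\qquad\text{with } P'(h)\neq 0,
\end{equation}
where $P^\delta$ is obtained by applying $\delta$ to the coefficients of $P$.

A holomorphic germ at a point of $\C^m$ is \emph{Nash} if its components are algebraic over the field of rational functions.

\begin{lemma}\label{nash}
Partial derivatives, holomorphic inverses and compositions of Nash germs are Nash.
\end{lemma}

\begin{proof}
For derivatives use \eqref{der}, and for inverses compare transcendence degrees. Fixing one variable, say $y=y_0$, preserves Nash germs, because we may first divide a polynomial relation by the largest possible power of $y-y_0$. Finally, if $g$ and $h$ are Nash then so is $h(g(x)+y)$, since the components of $g(x)+y$ are algebraically independent. Now put $y=0$.
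\end{proof}

We use the definitions of \cite{BDO}. A \emph{locally $\C$-Nash manifold} is a complex manifold with an atlas whose charts have semialgebraic images, and whose changes of charts have semialgebraic domains and are Nash at each point. A map is \emph{locally $\C$-Nash} if, read in charts, it is Nash at each point. A \emph{locally $\C$-Nash group} is such a manifold with locally $\C$-Nash group operations.

An \emph{algebraic group} is a group covered by finitely many \emph{Zariski charts}, that is, subsets in bijection with affine varieties. The changes of charts and the group operations, read in these charts, are required to be regular maps with Zariski open domains. An irreducible algebraic group $A$ of dimension $n$ is smooth, and it is a locally $\C$-Nash group. Its charts are the $n$-tuples of regular functions that map a small semialgebraic open set biholomorphically onto a ball. The Nash conditions hold because each such tuple is a transcendence basis of $\C(A)$.

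Lifting these charts to their sheets makes the \emph{universal covering} $\widetilde A$ a locally $\C$-Nash group. If $G$ is a simply connected locally $\C$-Nash group and $\pi:G\to A$ is a locally $\C$-Nash covering homomorphism, then by Lemma\,\ref{nash} its lift $G\to\widetilde A$ is an isomorphism of locally $\C$-Nash groups.

We shall need three textbook facts.

\begin{fact}\label{facts}
Let $X$ be a smooth irreducible complex variety and let $x\in X$.
\begin{enumerate}
\item $X$ is connected.
\item A rational function on $X$ that extends holomorphically to a neighbourhood of $x$ is regular at $x$.
\item If $D_1,\dots,D_n$ are commuting holomorphic vector fields on $X$, then there are a ball $B\subseteq\C^n$ centred at $0$ and a holomorphic map $g:B\to X$ with $g(0)=x$ and $\partial g/\partial u_j=D_j(g)$ for all $j$.
\end{enumerate}
\end{fact}

For (1) see \cite[Cor.\,4.16]{Mumford}. Item (2) holds because the holomorphic germs at $x$ embed in the completion $\widehat\CO$ of the algebraic local ring $\CO$, and $q\widehat\CO\cap\CO=q\CO$ for $q\in\CO$ by Krull's intersection theorem. In (3), $g$ is the composition of the local flows.

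\section{Algebraic and rational addition theorems}\label{addition}

In this section $\phi=(\phi_1,\dots,\phi_n)$ is a holomorphic germ at $0\in\C^n$ with invertible Jacobian matrix, such that
\begin{equation}\label{AAT}
\phi(u+v)=\mu(\phi(u),\phi(v))\quad\text{and}\quad \phi(-u)=\iota(\phi(u))
\end{equation}
for some Nash germs $\mu$ and $\iota$. Let $\CM$ be the field of meromorphic germs at $0\in\C^n$, and write $\partial_j=\partial/\partial u_j$. For subfields $E,L\subseteq\CM$, let $E*L$ be the field of germs in $(u,v)$ generated by the $a(u)$ with $a\in E$ and the $b(v)$ with $b\in L$. Define
\begin{align*}
K&:=\C\big(\phi_i(\pm u),\,(\partial_j\phi_i)(\pm u)\ :\ 1\le i,j\le n\big),\\
F&:=\{h\in\CM\ :\ h(u+v)\in K*K\}.
\end{align*}
Both are subfields of $\CM$.

\begin{lemma}\label{stable}
$K$ is a finite extension of $\C(\phi)$. The fields $K$ and $F$ are stable under each $\partial_j$ and under $u\mapsto -u$.
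\end{lemma}

\begin{proof}
Differentiate the first identity of \eqref{AAT} with respect to $v_j$ and put $v=0$. By Lemma\,\ref{nash}, this shows that $\partial_j\phi$ is a Nash function of $\phi$. By the second identity, all the generators of $K$ are then Nash functions of $\phi$, so they are algebraic over $\C(\phi)$. Since $\partial_j$ maps $\C(\phi)$ into $K$, it maps $K$ into $K$ by \eqref{der}. Stability of $K$ under $u\mapsto-u$ is clear. Hence $K*K$ is stable under $\partial/\partial u_j$ and under $(u,v)\mapsto(-u,-v)$, which gives the assertion on $F$.
\end{proof}

\begin{lemma}\label{linear}
Let $E,L$ be subfields of $\CM$, and let $h\in\CM$ satisfy $h(u+v)\in E*L$. Then:
\begin{enumerate}
\item $h\in E$;
\item $h(u+v)\in E'*L$ for every subfield $E'\subseteq\CM$ that contains $h$ and its partial derivatives of all orders.
\end{enumerate}
\end{lemma}

\begin{proof}
By hypothesis we can write
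\begin{equation}\label{relation}
h(u+v)\sum_{i=1}^r a_i(u)b_i(v)=\sum_{i=1}^r a_i'(u)b_i(v),
\end{equation}
where $b_1,\dots,b_r\in L$ are linearly independent over $\C$, the $a_i,a_i'$ lie in $E$, and some $a_i$ is nonzero. By independence, $\sum_i a_i(u)b_i(v)\neq0$ for any $a_i\in\CM$ that are not all zero.

Let $d$ be a common denominator of the $b_i$, and expand $d(v)b_i(v)=\sum_\beta b_{i\beta}v^\beta$ with $b_{i\beta}\in\C$. Multiply \eqref{relation} by $d(v)$ and compare Taylor coefficients in $v$, at points $u$ where $h,a_i,a_i'$ are holomorphic. We find that, for arbitrary $a_i,a_i'\in\CM$, the identity \eqref{relation} is equivalent to the system
\begin{equation}\label{system}
\sum_{\beta+\gamma=\alpha}\frac{\partial^\gamma h}{\gamma!}\sum_i b_{i\beta}\,a_i=\sum_i b_{i\alpha}\,a_i'\qquad(\alpha\in\N^n).
\end{equation}

(1) Take $\alpha$ of least total degree with $\sum_i b_{i\alpha}a_i\neq0$. Its equation reads $h\sum_i b_{i\alpha}a_i=\sum_i b_{i\alpha}a_i'$, so $h\in E$.

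(2) The system \eqref{system} is linear and homogeneous in the unknowns $a_i,a_i'$, and its coefficients lie in $E'$. Its solution space in $\CM^{2r}$ is therefore spanned by solutions in $(E')^{2r}$. One of the latter has some $a_i\neq0$, and for that solution \eqref{relation} gives $h(u+v)\in E'*L$.
\end{proof}

The next proposition is the heart of the proof.

\begin{proposition}\label{rational}
$K$ is a finite extension of $F$, and $h(u+v)\in F*F$ for every $h\in F$. In particular, $F$ is finitely generated over $\C$, of transcendence degree $n$.
\end{proposition}

\begin{proof}
Let $h\in F$. Lemmas \ref{stable} and \ref{linear} give $h\in K$ and $h(u+v)\in F*K$. Exchanging $u$ and $v$ we get $h(u+v)\in K*F$, and a second application of Lemma\,\ref{linear}(2) gives $h(u+v)\in F*F$.

It remains to show that each $\phi_i$ is algebraic over $F$. By \eqref{AAT}, $\phi_i(u+v)$ is algebraic over $K*K$. Let $P=T^m+\sum_{k<m}c_kT^k$ be its minimal polynomial. The derivation
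\[
\delta_j:=\partial/\partial u_j-\partial/\partial v_j
\]
preserves $K*K$ and kills $\phi_i(u+v)$. By \eqref{der}, $\phi_i(u+v)$ is a root of $P^{\delta_j}\in(K*K)[T]$, which has degree less than $m$. Hence $\delta_jc_k=0$ for all $j$ and $k$. In the coordinates $u+v$ and $u-v$, this says that $c_k$ does not depend on $u-v$. Fixing a generic small value of $u-v$, we obtain $h_k\in\CM$ with $c_k=h_k(u+v)$. Then $h_k\in F$ by the definition of $F$, and $\phi_i^m+\sum_{k<m}h_k\phi_i^k=0$.
\end{proof}

For example, if $\phi(u)=\sqrt{1+u}$ then $P=T^2-(1+u+v)$, and the argument produces the element $1+u$ of $F$.

\begin{cor}\label{global}
The elements of $F$ extend meromorphically to $\C^n$, and $F$ is stable under all translations.
\end{cor}

\begin{proof}
As $F$ is finitely generated, all its elements are meromorphic on some ball $B$ centred at $0$. Let $h\in F$. By Proposition\,\ref{rational} there is a relation \eqref{relation} with all $a_i,a_i',b_i$ in $F$, and it holds on the convex set where $u,v,u+v\in B$. For $c$ in a dense open subset of $B$, the $b_i$ are holomorphic at $c$ and $\sum_i b_i(c)a_i\neq0$. For such $c$,
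\[
h(u+c)=\frac{\sum_i b_i(c)\,a_i'(u)}{\sum_i b_i(c)\,a_i(u)}\in F,
\]
so $h$ extends meromorphically to $B+c$. These balls cover $2B$, and the extensions agree because any two of the balls meet in a convex neighbourhood of $0$. So we may replace $B$ by $2B$ and, by iteration, by $\C^n$.

Now apply the displayed formula, with $B=\C^n$, to finitely many generators of $F$. We get a dense open set $U\subseteq\C^n$ such that translation by any $c\in U$ maps $F$ into $F$. This suffices, since $U+U=\C^n$.
\end{proof}

\section{Abelian locally $\C$-Nash groups}

\begin{theorem}\label{main}
Let $G$ be a simply connected abelian locally $\C$-Nash group of dimension $n$. Then $G$ is isomorphic, as a locally $\C$-Nash group, to the universal covering of an $n$-dimensional irreducible abelian complex algebraic group.
\end{theorem}

\begin{proof}
The exponential map identifies the complex Lie group $G$ with $\C^n$. A chart $\phi$ of $G$ at $0$ satisfies \eqref{AAT}, because the group operations are locally $\C$-Nash. Let $F\subseteq K$ be the fields attached to $\phi$ in Section\,\ref{addition}.

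\smallskip
\emph{Step $1$. An affine model of $F$.} The derivations $\partial_1,\dots,\partial_n$ of $F$ are linearly independent over $F$. Indeed, a linear combination that kills $F$ also kills $\phi$, by \eqref{der} and Proposition\,\ref{rational}, and the Jacobian matrix of $\phi$ is invertible. So they form a basis of the rational vector fields on any affine variety with function field $F$. Passing to a principal Zariski open subset, we get a smooth irreducible closed subvariety $X\subseteq\C^N$ with function field $F$, on which the $\partial_j$ define commuting regular vector fields $D_j$ that form a basis of every tangent space.

Let $f=(f_1,\dots,f_N)\in F^N$ be the coordinate functions of $X$. They are meromorphic on $\C^n$ by Corollary\,\ref{global}. Put
\begin{align*}
\Omega&:=\{a\in\C^n: f\text{ is holomorphic at }a\},\\
\Lambda&:=\{\lambda\in\C^n: f(u+\lambda)=f(u)\text{ identically}\}.
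\end{align*}
Then $\Lambda$ is a subgroup, $\Omega$ is a dense open set with $\Omega+\Lambda=\Omega$, and $f(\Omega)\subseteq X$.

\smallskip
\emph{Step $2$. The group $\Lambda$ is discrete, and $f$ induces a biholomorphism $\Omega/\Lambda\to X$.} Call a holomorphic map $g$ from an open subset of $\C^n$ to $X$ a \emph{solution} if $\partial_jg=D_j(g)$ for all $j$. A solution is a local biholomorphism, and its value at a point determines its Taylor coefficients there. The map $f|_\Omega$ is a solution. Hence, for $a,b\in\Omega$, we have $f(a)=f(b)$ if and only if $a-b\in\Lambda$. As $f|_\Omega$ is locally injective, $\Lambda$ is discrete.

It remains to see that $f(\Omega)=X$. Since $f(\Omega)$ is open and $X$ is connected, it is enough to show that $f(\Omega)$ is closed. Let $x$ be in its closure, and let $g:B\to X$ be a solution with $g(0)=x$, as in Fact\,\ref{facts}(3). The set $g(B)$ is open, so $g(b)=f(a)$ for some $b\in B$ and $a\in\Omega$. Then $g(u)=f(u+a-b)$ near $b$, and hence on all of $B$ as meromorphic maps. Thus $f$ is holomorphic at $a-b$, and $f(a-b)=x$.

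\smallskip
\emph{Step $3$. The group $A:=\C^n/\Lambda$ is algebraic.} For each $c\in\C^n$, Step 2 gives a biholomorphism
\[
Y_c:=(\Omega-c)/\Lambda\longrightarrow X,\qquad u+\Lambda\longmapsto f(u+c).
\]
We take these as Zariski charts. The changes of charts, the inversion and the addition of $A$ are then maps of the form
\[
f(u)\mapsto f(u+c),\quad f(u)\mapsto f(c-u),\quad (f(u),f(v))\mapsto f(u+v+c),
\]
with $u,v\in\Omega$. Each is defined exactly where the argument on the right lies in $\Omega$.

By Lemma\,\ref{stable}, Proposition\,\ref{rational} and Corollary\,\ref{global}, the components of the right-hand sides lie in $F$ or in $F*F$. So each of these maps is given by a tuple $R$ of rational functions on $X$ or on $X\times X$. Since $f|_\Omega$ is a local biholomorphism, $R$ extends holomorphically to a given point if and only if the corresponding argument on the right lies in $\Omega$. By Fact\,\ref{facts}(2), the domain of the map is therefore the Zariski open set on which $R$ is regular, as required.

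Finitely many charts suffice. Indeed, the domains
\[
W_c=\{(f(u),f(v)) : u,\ v,\ u+v+c\in\Omega\}
\]
of the third map form a Zariski open cover of $X\times X$, so there is a finite subcover $W_{c_1},\dots,W_{c_s}$. Every point of $\C^n$ is a sum $u+v$ with $u,v\in\Omega$, so $Y_{c_1},\dots,Y_{c_s}$ cover $A$. These charts are irreducible of dimension $n$, and any two of them meet. Thus $A$ is an irreducible abelian algebraic group of dimension $n$, and its underlying complex Lie group is $\C^n/\Lambda$.

\smallskip
\emph{Step $4$. The covering homomorphism $\pi:G=\C^n\to A$ is locally $\C$-Nash.} Take $c\in\Omega$, and let $\psi$ consist of $n$ components of $f(u+c)$ with independent differentials at $0$. Near $0$, the map $\psi$ is the composition of $\pi$ with a $\C$-Nash chart of $A$. Its components lie in $F\subseteq K$, so they are algebraic over $\C(\phi)$. Hence $\psi\circ\phi^{-1}$ is a Nash germ, that is, $\pi$ is Nash at $0$. Translations are locally $\C$-Nash in both groups, so $\pi$ is Nash at every point. Therefore $G\cong\widetilde A$.
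\end{proof}

Conversely, if $A$ is an irreducible abelian algebraic group, then $\widetilde A$ is by construction a simply connected abelian locally $\C$-Nash group. So we have the following.

\begin{cor}\label{categories}
The simply connected abelian locally $\C$-Nash groups and the universal coverings of the irreducible abelian complex algebraic groups form the same full subcategory of the locally $\C$-Nash groups.
\end{cor}

We close with short proofs of two other results of \cite{BDO}. Neither was used above.

\begin{remark}
The map $\psi$ of Step 4 is meromorphic on $\C^n$, and $\psi\circ\phi^{-1}$ is an invertible Nash germ. So the structure of $G$ is defined by a global meromorphic map satisfying identities of the form \eqref{AAT}. This is the complex case of \cite[Thm.\,5.4]{BDO}.

The real case follows as well. The construction of $\psi$ used only \eqref{AAT}, so it applies to the complexification of a chart of a locally Nash group structure on $\R^n$. The fields $K$ and $F$ are then stable under $h\mapsto h^*$, where $h^*(u)=\overline{h(\bar u)}$. Replace $\psi$ by $n$ of the functions $\psi_k+\psi_k^*$ and $i(\psi_k-\psi_k^*)$ whose differentials at $0$ are independent. The new map has the same properties and commutes with complex conjugation.
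\end{remark}

\begin{remark}
A locally $\C$-Nash homomorphism $g:A_1\to A_2$ of irreducible algebraic groups is regular \cite[Cor.\,4.4]{BDO}. The Zariski closure argument given there becomes shorter if one starts from the whole graph $H$ of $g$. The Zariski closure $Z$ of the subgroup $H$ is an algebraic subgroup of $A_1\times A_2$. As $H$ is a connected complex manifold, the identity principle shows that $Z$ is also the Zariski closure of a small connected open piece of $H$. Such a piece has a Nash parametrisation, so $Z$ is irreducible and $\dim Z=\dim H$. Hence $H$ is an open subgroup of the connected group $Z$, and $H=Z$. The projection $Z\to A_1$ is then a bijective homomorphism of algebraic groups in characteristic $0$. It is therefore an isomorphism, and $g$ is regular.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Abe}
Y.~Abe.
Meromorphic function fields closed by partial derivatives.
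arXiv:1801.10325, 2018.

\bibitem{BDOAAT}
E.~Baro, J.~de~Vicente, and M.~Otero.
An extension result for maps admitting an algebraic addition theorem.
{\em J. Geom. Anal.}, DOI 10.1007/s12220-018-9992-7. arXiv:1704.08514.

\bibitem{BDO}
E.~Baro, J.~de~Vicente, and M.~Otero.
Locally $\C$-Nash groups.
arXiv:1707.08171, version dated 1 August 2018.

\bibitem{Barsotti}
I.~Barsotti.
Considerazioni sulle funzioni theta.
In {\em Symposia Mathematica, Vol.~III}, pages 247--277. Academic Press, London, 1970.

\bibitem{Hancock}
H.~Hancock.
{\em Lectures on the theory of elliptic functions}.
Dover, New York, 1958.

\bibitem{HP}
E.~Hrushovski and A.~Pillay.
Groups definable in local fields and pseudo-finite fields.
{\em Israel J. Math.}, 85:203--262, 1994.

\bibitem{HP2}
E.~Hrushovski and A.~Pillay.
Affine Nash groups over real closed fields.
{\em Confluentes Math.}, 3(4):577--585, 2011.

\bibitem{Koebe}
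P.~Koebe.
On those analytic functions of one argument which possess an algebraic addition theorem (1914).
English translation, arXiv:1212.6119.

\bibitem{MS}
J.J. Madden and C.M. Stanton.
One-dimensional Nash groups.
{\em Pacific J. Math.}, 154(2):331--344, 1992.

\bibitem{Mumford}
D.~Mumford.
{\em Algebraic geometry I. Complex projective varieties}.
Springer-Verlag, Berlin, 1976.

\bibitem{Nishioka}
K.~Nishioka.
General solutions depending algebraically on arbitrary constants.
{\em Nagoya Math. J.}, 113:1--6, 1989.

\bibitem{Painleve}
P.~Painlev\'e.
Sur les fonctions qui admettent un th\'eor\`eme d'addition.
{\em Acta Math.}, 27:1--54, 1903.

\bibitem{Perrin}
D.~Perrin.
Groupes hens\'eliens.
{\em Bull. Soc. Math. France}, 104(4):369--381, 1976.

\bibitem{Shiota}
M.~Shiota.
{\em Nash manifolds}, volume 1269 of {\em Lecture Notes in Mathematics}.
Springer-Verlag, Berlin, 1987.

\bibitem{Villarino}
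M.B. Villarino.
On meromorphic mappings admitting an algebraic addition theorem.
arXiv:math/9806078, 1998.

\bibitem{Weil}
A.~Weil.
On algebraic groups of transformations.
{\em Amer. J. Math.}, 77:355--391, 1955.

\end{thebibliography}

\end{document}
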